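\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dzbar}{\partial_{\bar z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SF}{sf}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
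\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Negative spectrum for non-local singular potentials]{The negative spectrum of two-dimensional Schr\"odinger operators with non-local singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schr\"odinger operator, non-local singular potentials, semiboundedness, spectral flow, eigenvalue asymptotics}
\subjclass[2020]{Primary 81Q10; Secondary 35P20, 47B25}

\begin{document}

\begin{abstract}
We consider the Laplacian in $L^2(\R^2)$ with non-local transmission conditions for a function and its Wirtinger derivative on a closed bi-Lipschitz curve $\Sigma$. The conditions are given by a self-adjoint operator $B=(B_{ij})$ in $L^2(\Sigma;\C^2)$. For every compact $B$ we prove that the number of negative eigenvalues equals the number of positive eigenvalues of $B_{22}$ plus a finite integer. In particular, the operator is bounded from below if and only if $B_{22}$ has finitely many positive eigenvalues. We also characterize semiboundedness for all bounded non-critical $B$. Finally, under assumptions on the block $B_{22}$ of a compact $B$, we find the asymptotics of the eigenvalues tending to $-\infty$, including a Weyl law with three regimes.
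\end{abstract}

\maketitle

\section{Introduction}

Laplacians with interactions supported on points, curves, or surfaces are standard solvable models of quantum mechanics; see, e.g., \cite{AGHH,BEKS}. The familiar examples are bounded from below. Behrndt, Holzmann, and Stenzel \cite{BHS} discovered that in two dimensions this may fail if the normal derivative in the transmission condition is replaced by the Wirtinger derivative $\dzbar=\frac12(\partial_1+i\partial_2)$. Conditions of this type arise as non-relativistic limits of Dirac operators \cite{BHS,HHSST}, and one would like to know which of them lead to an energy that is bounded from below.

The purpose of this paper is to answer this question for the family introduced by Heriban, Holzmann, Stelzer-Landauer, Stenzel, and Tu\v sek in \cite{HHSST}, and to describe its negative eigenvalues. Let $\Omega_+\subset\R^2$ be a bounded Lipschitz domain whose boundary $\Sigma$ is a simple closed curve, let $\Omega_-=\R^2\setminus\overline{\Omega_+}$, and let $\bn$ be the outer unit normal of $\Omega_+$, viewed as a complex number. Set $Tf=(-\Delta f_+)\oplus(-\Delta f_-)$ on
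\[
\Dom(T)=\big\{f=f_+\oplus f_-\,\big|\, f_\pm,\,\dzbar f_\pm\in H^{1/2}(\Omega_\pm),\ \Delta f_\pm\in L^2(\Omega_\pm)\big\},
\]
and, with the Dirichlet traces $\gamma_D^\pm$,
\[
\Gamma_0f=2\begin{pmatrix}\bar\bn(\gamma_D^+\dzbar f_+-\gamma_D^-\dzbar f_-)\\ \bn(\gamma_D^+f_+-\gamma_D^-f_-)\end{pmatrix},\qquad
\Gamma_1f=\frac12\begin{pmatrix}\gamma_D^+f_++\gamma_D^-f_-\\-\gamma_D^+\dzbar f_+-\gamma_D^-\dzbar f_-\end{pmatrix}.
\]
For a bounded self-adjoint operator $B$ in $\cG:=L^2(\Sigma)\oplus L^2(\Sigma)$ we study
\[
T_B:=T\upharpoonright\Ker(\Gamma_0+B\Gamma_1),\qquad B=\begin{pmatrix}B_{11}&B_{12}\\B_{21}&B_{22}\end{pmatrix}.
\]

For compact $B$ it is shown in \cite[Thms.~3.5 and 3.11]{HHSST} that $T_B$ is self-adjoint with essential spectrum $[0,+\infty)$, and the discrete spectrum is described in three cases. It is finite if $B$ has finite rank, and also if $B_{12}=B_{22}=0$. It is infinite and unbounded from below if $\Sigma$ is $C^2$-smooth, $B\ge0$, and $B_{22}$ has infinite rank. We settle all remaining cases, without smoothness or sign assumptions. Let $N(T_B)$ be the number of negative eigenvalues of $T_B$, and let $n_\pm(A)$ be the dimensions of the positive and negative spectral subspaces of $A$. We prove that, for every compact $B$, the negative eigenvalues do not accumulate at $0$ and
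\begin{equation}\label{intro_iff}
T_B\text{ is bounded from below}\iff N(T_B)<\infty\iff n_+(B_{22})<\infty;
\end{equation}
see Corollary~\ref{cor_iff}. More precisely, Theorem~\ref{thm_count} states that
\[
N(T_B)=n_+(B_{22})+m(B),\qquad m(B)\le n_-(B_{11}),
\]
where $m(B)$ is a finite integer determined by the Weyl function near zero energy. The bound on $m(B)$ is attained.

The same integer matches the two sequences of eigenvalues when they are infinite. Let $0>w_1\ge w_2\ge\dots$ be the negative eigenvalues of $T_B$ and $\lambda_1\ge\lambda_2\ge\dots>0$ the positive eigenvalues of $B_{22}$. If $\Sigma$ is piecewise $C^1$ and $B_{22}$ is compact from $L^2(\Sigma)$ to $H^1(\Sigma)$, then by Theorem~\ref{thm_asymp}
\begin{equation}\label{intro_asymp}
w_{k+m(B)}=-\frac{64}{\lambda_k^2}\,(1+o(1)),\qquad k\to\infty.
\end{equation}
Here compactness cannot be weakened to boundedness. For $B_{22}$ of any negative order $-\alpha$ with a bounded coefficient, Theorem~\ref{thm_weyl} gives a Weyl law on bi-Lipschitz curves, whose form changes at $\alpha=1$. In both theorems $B_{11}$ and $B_{12}$ are arbitrary compact operators.

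Let us relate this to the local models, for which $B$ is not compact. The $\delta$-interaction corresponds to $B=\diag(\eta,0)$ and has finitely many negative eigenvalues \cite{BEKS}. The oblique transmission conditions correspond to $B=\diag(0,\tau)$ with $\tau\in\R$. They are unbounded from below exactly for $\tau>0$, as shown in \cite{BHS} for smooth curves and in \cite{BCP} for Lipschitz curves; formula \eqref{intro_asymp} is a counterpart of the weak coupling asymptotics in \cite{BHS}. Theorem~\ref{thm_criterion} contains these semiboundedness results together with \eqref{intro_iff}. It gives a necessary and sufficient condition for all bounded $B$ that are \emph{non-critical}, in the sense that the Birman--Schwinger operator is Fredholm. In this generality the sign of $B_{22}$ no longer decides; see Remark~\ref{rem_local}. Critical couplings are not treated here.

We rely on the generalized boundary triple constructed in \cite{HHSST}. The criterion for semiboundedness comes from an exact formula for the Morse index of $T_B+\kappa^2$, which is related to the integration by parts identity for oblique conditions in \cite{BCP}. To count eigenvalues when neither $B$ nor the Weyl function has a sign, we use the spectral flow, an approach developed for eigenvalues in spectral gaps by Pushnitski \cite{Pu}. The Weyl law is obtained by asymptotic perturbation arguments in the spirit of Birman and Solomyak; see \cite{RT} for related results on Lipschitz surfaces at a fixed spectral parameter.

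Section~\ref{sec_prelim} recalls the boundary triple and provides the tools on integral operators and the spectral flow. Section~\ref{sec_semi} characterizes semiboundedness. In Section~\ref{sec_count} we count the negative eigenvalues for compact $B$ and derive their asymptotics.

\section{Preliminaries}\label{sec_prelim}

After fixing the notation in Section~\ref{sec_notation}, we state the results needed from \cite{HHSST} in Section~\ref{sec_triple}. The entries of the Weyl function are analyzed in Section~\ref{sec_integral}, and Section~\ref{sec_flow} introduces an index for pairs of operators.

\subsection{Notation}\label{sec_notation}
As in \cite{HHSST}, $\Sigma$ has length $L$ and an $L$-periodic arc-length parametrization $\zeta$ with
\[
C_\zeta|t-s|\le|\zeta(t)-\zeta(s)|\le|t-s|,\qquad|t-s|\le L/2,
\]
for some $C_\zeta>0$. No further regularity is assumed unless stated. We identify $\Sigma$ with $\R/L\mathbb Z$ and put $D=-i\frac{\mathrm d}{\mathrm ds}$ and $\langle D\rangle=(1+D^2)^{1/2}$. We write $\|u\|_\kappa^2=\|\nabla u\|^2+\kappa^2\|u\|^2$ on $H^1(\R^2)$. The trace $\gamma_D:H^1(\R^2)\to L^2(\Sigma)$ is compact. Inner products are linear in the second entry, and $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm. With $Z=\diag(I,-I)$, every bounded self-adjoint $A$ in $\cG$ satisfies
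\begin{equation}\label{eq_Z}
\RE\langle Zx,Ax\rangle=\langle x_1,A_{11}x_1\rangle-\langle x_2,A_{22}x_2\rangle .
\end{equation}

Eigenvalues are counted with multiplicities, and $n(t;A)$ is the dimension of the spectral subspace of $A=A^*$ for $[t,+\infty)$. For a Hermitian form $\fa$, $n_\pm(\fa)$ is the supremum of the dimensions of the subspaces on which $\pm\fa$ is positive definite. For a bounded form it does not change under restriction to a dense subspace. Two subspaces are \emph{commensurable} if their intersection has finite codimension in both. Passing to a commensurable subspace does not affect whether $n_\pm(\fa)$ is finite.

\begin{lemma}\label{lem_compactform}
Let $\mathcal H,\mathcal K$ be Hilbert spaces, $C$ a bounded self-adjoint operator in $\mathcal K$, and $\mathfrak k$ a compact Hermitian form on $\mathcal H\oplus\mathcal K$. Then the form
\[
(h,y)\mapsto\|h\|^2-\langle y,Cy\rangle+\mathfrak k[h,|C|^{1/2}y]
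\]
has finite $n_-$ if and only if $n_+(C)<\infty$.
\end{lemma}

\begin{proof}
The vector $z=|C|^{1/2}y$ runs through a dense subspace of $\overline{\Ran C}$. In the variables $(h,z)$ the form belongs to a compact perturbation of $I\oplus(-\sgn C)$ in $\mathcal H\oplus\overline{\Ran C}$. The essential spectrum of this operator lies in $\{-1,1\}$, and it contains $-1$ exactly when $n_+(C)=\infty$.
\end{proof}

\subsection{The generalized boundary triple}\label{sec_triple}
The following facts are contained in \cite[Lems.~2.6 and 2.9, Props.~2.13 and 3.1]{HHSST}. One has
\[
\langle Tf,g\rangle-\langle f,Tg\rangle=\langle\Gamma_1f,\Gamma_0g\rangle-\langle\Gamma_0f,\Gamma_1g\rangle,\qquad f,g\in\Dom(T),
\]
and $T\upharpoonright\Ker\Gamma_0$ is the free Laplacian on $H^2(\R^2)$. For $w\in\C\setminus[0,+\infty)$ there is a compact operator $\gamma(w):\cG\to L^2(\R^2)$ with range $\Ker(T-w)$ such that
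\begin{equation}\label{eq_gamma}
\begin{gathered}
\Dom(T)=H^2(\R^2)\dotplus\Ran\gamma(w),\\
\Gamma_0\gamma(w)=I,\qquad\gamma(\bar w)^*=\Gamma_1(-\Delta-w)^{-1}.
\end{gathered}
\end{equation}
The Weyl function $M(w)=\Gamma_1\gamma(w)$ is bounded and holomorphic, and
\begin{equation}\label{eq_Mdiff}
M(z)-M(w)^*=(z-\bar w)\gamma(w)^*\gamma(z).
\end{equation}
For $\kappa>0$ we write $\gamma_\kappa=\gamma(-\kappa^2)$ and $M_\kappa=M(-\kappa^2)$. Then
\[
M_\kappa=\begin{pmatrix}S_\kappa&W_\kappa\\W_\kappa^*&-\frac{\kappa^2}{4}S_\kappa\end{pmatrix}.
\]
Here $S_\kappa$ has the integral kernel $\frac1{2\pi}K_0(\kappa|x-y|)$, and $W_\kappa$ is the principal value integral with kernel
\[
-\frac{\omega(\kappa|x-y|)}{4\pi(\mathbf x-\mathbf y)},\qquad\omega(r):=rK_1(r),\quad\mathbf x=x_1+ix_2,
\]
where $K_0,K_1$ are the modified Bessel functions. Moreover, $W_\kappa^*\varphi=-\overline{W_\kappa\bar\varphi}$. The single layer potential $SL_\kappa\varphi:=\gamma_\kappa(\varphi,0)$ lies in $H^1(\R^2)$ and has the trace $S_\kappa\varphi$. By \eqref{eq_gamma} and density,
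\begin{equation}\label{eq_SL}
\langle SL_\kappa\varphi,u\rangle_\kappa=\langle\varphi,\gamma_Du\rangle,\qquad u\in H^1(\R^2).
\end{equation}
In particular, the compact operator $S_\kappa$ is non-negative and injective.

\subsection{Integral operators}\label{sec_integral}
We compare $S_\kappa$ with $S_\kappa^\flat:=\frac12(D^2+\kappa^2)^{-1/2}$. The strong limit in the next lemma was obtained for $C^2$-curves in \cite[Prop.~3.7]{HHSST}.

\begin{lemma}\label{lem_S}
The following holds, where all limits refer to $\kappa\to\infty$.
\begin{itemize}
\item[(i)] $\|\kappa S_\kappa\|\le\frac1{2C_\zeta}$. If $\zeta\in C^1$, then $\limsup\|\kappa S_\kappa\|\le\frac12$.
\item[(ii)] $\|\kappa(S_\kappa-S_\kappa^\flat)\|_{L^\infty\to L^2}\to0$, and $\kappa S_\kappa\to\frac12I$ strongly.
\item[(iii)] If $\zeta$ is piecewise $C^1$, $\|\varphi_\kappa\|=1$, and $\|D\varphi_\kappa\|=o(\kappa)$, then $\|(\kappa S_\kappa-\frac12)\varphi_\kappa\|\to0$.
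\item[(iv)] There is $c>0$ such that for all $1\le\kappa\le\nu$
\[
\|D(S_\kappa-S_\nu)\|_{\HS}^2+\|D(S^\flat_\kappa-S^\flat_\nu)\|_{\HS}^2\le c\nu.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We have $\kappa S_\kappa\varphi(t)=\int_\R k_\kappa(t,r)\varphi(t+r/\kappa)\dd r$ with
\[
k_\kappa(t,r)=\tfrac1{2\pi}K_0\big(\kappa|\zeta(t+r/\kappa)-\zeta(t)|\big)\mathbf 1_{\{|r|\le\kappa L/2\}}\le\tfrac1{2\pi}K_0(C_\zeta|r|).
\]
The same formula with $k^\flat(r)=\frac1{2\pi}K_0(|r|)$ represents $\kappa S_\kappa^\flat$, and $\int_\R k^\flat=\frac12$. The functions $d_\kappa(t)=\int_\R|k_\kappa(t,r)-k^\flat(r)|\dd r$ are uniformly bounded. By dominated convergence they tend to $0$ wherever $\dot\zeta(t)$ exists and has length one, hence almost everywhere. The convergence is uniform if $\zeta\in C^1$. Now (i) follows from the Schur test. Item (ii) follows from $|\kappa(S_\kappa-S_\kappa^\flat)\varphi|\le d_\kappa\|\varphi\|_\infty$, item (i), and density.

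To prove (iii), we use $\|\varphi(\cdot+r/\kappa)-\varphi\|\le|r|\kappa^{-1}\|D\varphi\|$ and Minkowski's inequality, which give
\[
\|(\kappa S_\kappa-\tfrac12)\varphi\|\le\|d_\kappa\varphi\|+c\kappa^{-1}\|D\varphi\|.
\]
Given $\eps>0$, there is $r_0$ such that, for large $\kappa$, $d_\kappa\le\eps$ at all points whose distance from the corners exceeds $r_0/\kappa$. Since $\|\varphi_\kappa\|_\infty^2\le c(1+\|D\varphi_\kappa\|)=o(\kappa)$, we get $\|d_\kappa\varphi_\kappa\|^2\le\eps^2+o(1)$.

For (iv), recall that
\begin{equation}\label{eq_omega}
1-\omega(r)=\int_0^rtK_0(t)\dd t\le\min\{cr,1\},\qquad\int_0^\infty tK_0(t)\dd t=1.
\end{equation}
As $K_0'=-K_1$, the kernel of $D(S_\kappa-S_\nu)$ is bounded in modulus by $(1-\omega(\nu r))/r\le c\min\{\nu,1/r\}$, where $r=|\zeta(t)-\zeta(s)|$. The square of this function has an integral of at most $c\nu$. The eigenvalue of $D(S_\kappa^\flat-S_\nu^\flat)$ at the frequency $\xi$ is bounded in modulus by $\min\{1,\nu^2/\xi^2\}$, which gives the other estimate.
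\end{proof}

Let $W_0$ be the principal value integral with kernel $-\frac1{4\pi(\mathbf x-\mathbf y)}$, and let $W^{(\eps)}$ be its truncation to $|x-y|>\eps$. By the theorem of Coifman, McIntosh, and Meyer \cite{CMM}, the operators $W^{(\eps)}$ are uniformly bounded in $L^2(\Sigma)$ and converge strongly to $W_0$ as $\eps\to0$. We put
\[
\widehat W=\begin{pmatrix}0&W_0\\W_0^*&0\end{pmatrix},\qquad P_0\varphi=\begin{pmatrix}\int_\Sigma\varphi_1\\0\end{pmatrix},\qquad M_\kappa^\circ=M_\kappa+\frac{\ln\kappa}{2\pi}P_0 .
\]

\begin{lemma}\label{lem_W}
\begin{itemize}
\item[(i)] The operators $W_\kappa$ are uniformly bounded, and $W_\kappa\to0$, $W_\kappa^*\to0$ strongly as $\kappa\to\infty$.
\item[(ii)] $M_\kappa^\circ$ extends norm continuously to $\kappa=0$, and $M^\circ_\kappa-\widehat W$ is compact for all $\kappa\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq_omega} the kernel of $W_0-W_\kappa$ is bounded by $c\kappa$, and Fubini's theorem gives
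\[
W_\kappa=\int_0^\infty tK_0(t)\big(W_0-W^{(t/\kappa)}\big)\dd t .
\]
This proves (i) by dominated convergence. It also follows that $W_\kappa-W_0$ is compact and tends to $0$ in norm as $\kappa\to0$. Finally, $\kappa^2S_\kappa\to0$ as $\kappa\to0$, and $K_0(\kappa r)+\ln\kappa+\ln r$ converges to a constant, uniformly for bounded $r$. This yields (ii).
\end{proof}

\subsection{Spectral flow and an index}\label{sec_flow}
Let $(F_t)_{t\in[a,b]}$ be a norm continuous path of bounded self-adjoint Fredholm operators. Its spectral flow $\SF(F_t)$ is the net number of eigenvalues that move from $(-\infty,0)$ to $[0,+\infty)$. We use the following standard properties; see \cite{Ph,DSW}.
\begin{itemize}
\item[(F1)] The spectral flow is additive under concatenation and direct sums, and invariant under homotopies with fixed end points. It vanishes if $\dim\Ker F_t$ is constant, and it is bounded over the subintervals of $[a,b]$.
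\item[(F2)] $\SF(U_t^*F_tU_t)=\SF(F_t)$ for every continuous path of invertible operators $U_t$.
\item[(F3)] If $A\ge0$, then $0\le\SF(F_0+tA)\le\rank A$.
\item[(F4)] If the path is real analytic and $\langle x,F_t'x\rangle>0$ for all $t$ and all $x\in\Ker F_t\setminus\{0\}$, then $\SF(F_t)=\sum_{a<t\le b}\dim\Ker F_t$.
\end{itemize}
For bounded self-adjoint operators $B,M$ in a Hilbert space set
\[
F(B,M)=\begin{pmatrix}B&I\\I&-M\end{pmatrix}.
\]
Row and column operations show that $F(B,M)$ is Fredholm, or invertible, if and only if $I+BM$ is. Its kernel consists of the vectors $(M\varphi,\varphi)$ with $\varphi\in\Ker(I+BM)$. For compact $B$ we define
\[
\Xi(B,M):=\SF\big(F(tB,M)\big)_{t\in[0,1]}.
\]
This is a variant of the index in \cite{Pu}. It is additive under direct sums and vanishes if $I+tBM$ is invertible for all $t\in[0,1]$, for instance if $\|B\|\|M\|<1$.

\begin{lemma}\label{lem_index}
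Let $B_t,E,C$ be compact self-adjoint operators, $M_t,M,G$ bounded self-adjoint operators, and $X$ a bounded operator.
\begin{itemize}
\item[(i)] For continuous paths, $\Xi(B_1,M_1)-\Xi(B_0,M_0)=\SF(F(B_t,M_t))$. Hence $\Xi$ is non-decreasing in its first and non-increasing in its second argument. A perturbation of rank $r$ of either argument changes it by at most $r$.
\item[(ii)] If $I+EM$ is invertible, then
\[
\Xi(E+XCX^*,M)=\Xi(E,M)+\Xi\big(C,X^*M(I+EM)^{-1}X\big).
\]
In particular, $\Xi(XCX^*,M)=\Xi(C,X^*MX)$.
\item[(iii)] If $c\ge0$, $G\ge-c$, and $c\|C\|<1$, then
\[
\Xi(C,-G)=n\big(1;(G+c)^{1/2}C(I+cC)^{-1}(G+c)^{1/2}\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
For (i), apply (F1) to the square $(s,t)\mapsto F(sB_t,M_t)$, noting that $F(0,M_t)$ is invertible. Then use (F3).

For (ii), consider the path
\[
\begin{pmatrix}F(E,M)&Y\\Y^*&F(tC,0)\end{pmatrix},\qquad Y=\begin{pmatrix}0&X\\0&0\end{pmatrix}.
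\]
Both diagonal blocks are invertible. The lower right entry of $F(tC,0)^{-1}$ is $-tC$, and the upper left entry of $F(E,M)^{-1}$ is $M(I+EM)^{-1}$. Thus the two Schur complements are $F(E+tXCX^*,M)$ and $F(tC,X^*M(I+EM)^{-1}X)$. By (F1) and (F2) they have the same spectral flow, and (i) gives the claim.

For (iii), the identity
\[
I-C(I+sC)^{-1}(G+s)=(I+sC)^{-1}(I-CG)
\]
shows that the kernel of $F(C(I+sC)^{-1},-G-s)$ has constant dimension for $s\in[0,c]$. So we may assume $c=0$. By (ii), $\Xi(C,-G)=\Xi(A,-I)$ with $A=G^{1/2}CG^{1/2}$. Since $F(tA,-I)$ is congruent to $(tA-I)\oplus I$, this index equals $n(1;A)$.
\end{proof}

\section{Semiboundedness of $T_B$}\label{sec_semi}

In this section $B$ is a bounded self-adjoint operator in $\cG$ which is \emph{non-critical}, meaning that $I+B\widehat W$ is a Fredholm operator. By Lemma~\ref{lem_W} and \eqref{eq_Mdiff}, this is equivalent to $I+BM(w)$ being Fredholm for one, and then for all, $w\in\C\setminus[0,+\infty)$. Every compact $B$ is non-critical. Section~\ref{sec_basic} contains the basic spectral properties of $T_B$, and the criterion is proved in Section~\ref{sec_criterion}.

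\subsection{Self-adjointness and the spectrum near zero}\label{sec_basic}
Item (i) below extends the argument of \cite[Thm.~2.14]{HHSST} to non-critical $B$.

\begin{proposition}\label{prop_basic}
\begin{itemize}
\item[(i)] $T_B$ is self-adjoint and $\sigma_{\mathrm{ess}}(T_B)=[0,+\infty)$. For $w\in\C\setminus[0,+\infty)$ one has $\Ker(T_B-w)=\gamma(w)\Ker(I+BM(w))$, and $I+BM(w)$ is invertible if this kernel is trivial.
\item[(ii)] For $0<\kappa_1<\kappa_2$, the number of eigenvalues of $T_B$ in $[-\kappa_2^2,-\kappa_1^2)$ equals $\SF(F(B,M_\kappa))_{\kappa\in[\kappa_1,\kappa_2]}$.
\item[(iii)] The negative eigenvalues of $T_B$ do not accumulate at $0$.
\end{itemize}
\end{proposition}

\begin{proof}
Green's identity shows that $T_B$ is symmetric. Since $F(B,M_1)$ is self-adjoint, $I+BM_1$ has Fredholm index zero, and hence so does every $I+BM(w)$. By \eqref{eq_gamma}, a function $f=f_0+\gamma(w)\varphi$ with $f_0\in H^2(\R^2)$ belongs to $\Dom(T_B)$ if and only if
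\[
(I+BM(w))\varphi=-B\Gamma_1f_0,
\]
and then $(T_B-w)f=(-\Delta-w)f_0$. This gives the claims on the kernel and on invertibility. For non-real $w$ it also shows that $T_B-w$ is surjective, with
\[
(T_B-w)^{-1}=(-\Delta-w)^{-1}-\gamma(w)(I+BM(w))^{-1}B\gamma(\bar w)^*.
\]
The last term is compact, so (i) follows from Weyl's theorem.

By \eqref{eq_Mdiff}, $\frac{\mathrm d}{\mathrm d\kappa}F(B,M_\kappa)=\diag(0,2\kappa\gamma_\kappa^*\gamma_\kappa)$. This is positive definite on the kernel of $F(B,M_\kappa)$, because $\gamma_\kappa$ is injective. Thus (ii) follows from (F4).

Finally, $M_\kappa-M_\kappa^\circ$ has rank at most one. By (F1) and (F3), the spectral flows of $F(B,M_\kappa)$ and $F(B,M_\kappa^\circ)$ over $[\kappa_1,1]$ differ by at most $2$. The second one stays bounded as $\kappa_1\to0$, since by Lemma~\ref{lem_W} this path is continuous and Fredholm on $[0,1]$. Now (ii) implies (iii).
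\end{proof}

\subsection{The criterion}\label{sec_criterion}
We introduce a form on $\cG$ and a subspace of $\cG$ by
\[
\fb[x]=\langle x_2,B_{22}x_2\rangle-\langle x_1,B_{11}x_1\rangle,\qquad\cL=\{x\in\cG\,|\,x_1+W_0(Bx)_2=0\}.
\]
The next lemma expresses the size of the spectrum below $-\kappa^2$ through a bounded form. The point is that the trace of $\dzbar f$ is not controlled by the $H^1$-norm, and therefore becomes an independent variable.

\begin{lemma}\label{lem_form}
Let $\kappa>0$ and $-\kappa^2\in\rho(T_B)$. On
\[
\cV=\big\{(h,x)\in H^1(\R^2)\oplus\cG\,\big|\,\gamma_Dh=x_1+W_\kappa(Bx)_2\big\}
\]
define
\[
\fa[h,x]=\|h\|_\kappa^2+\tfrac{\kappa^2}4\big\langle(Bx)_2,S_\kappa(Bx)_2\big\rangle-\fb[x].
\]
Then $n_-(T_B+\kappa^2)=n_-(\fa)$.
\end{lemma}

\begin{proof}
The operator $I+M_\kappa B=(I+BM_\kappa)^*$ is invertible. The elements of $\Dom(T_B)$ are exactly the functions $f=f_0-\gamma_\kappa Bx$ with $f_0\in H^2(\R^2)$ and $(I+M_\kappa B)x=\Gamma_1f_0$. For them \eqref{eq_gamma} gives
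\begin{equation}\label{eq_form1}
\langle f,(T_B+\kappa^2)f\rangle=\|f_0\|_\kappa^2-\langle Bx,(I+M_\kappa B)x\rangle .
\end{equation}

We claim that the pairs $(f_0,(\Gamma_1f_0)_2)$ with $f_0\in H^2(\R^2)$ are dense in $H^1(\R^2)\oplus L^2(\Sigma)$. Suppose that $\langle u,f_0\rangle_\kappa+\langle\psi,(\Gamma_1f_0)_2\rangle=0$ for all such $f_0$. Then \eqref{eq_gamma} yields $\gamma_\kappa(0,\psi)=-u\in H^1(\R^2)$. This function has no jump across $\Sigma$, so $\psi=(\Gamma_0\gamma_\kappa(0,\psi))_2=0$, and then $u=0$. This proves the claim.

It follows that the pairs $(f_0,x)$ above are dense in
\[
\cV'=\big\{(f_0,x)\in H^1(\R^2)\oplus\cG\,\big|\,\gamma_Df_0=((I+M_\kappa B)x)_1\big\}.
\]
The right-hand side of \eqref{eq_form1} is a bounded form on $\cV'$. By Glazman's lemma its $n_-$ equals $n_-(T_B+\kappa^2)$.

Write $\varphi=Bx$ and substitute $f_0=h+SL_\kappa\varphi_1$. This is a bijection between $\cV$ and $\cV'$. By \eqref{eq_SL},
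\begin{align*}
\|f_0\|_\kappa^2&=\|h\|_\kappa^2+2\RE\langle\varphi_1,x_1+W_\kappa\varphi_2\rangle+\langle\varphi_1,S_\kappa\varphi_1\rangle,\\
\langle\varphi,x+M_\kappa\varphi\rangle&=\langle\varphi,x\rangle+\langle\varphi_1,S_\kappa\varphi_1\rangle+2\RE\langle\varphi_1,W_\kappa\varphi_2\rangle-\tfrac{\kappa^2}4\langle\varphi_2,S_\kappa\varphi_2\rangle .
\end{align*}
By \eqref{eq_Z}, $2\RE\langle\varphi_1,x_1\rangle-\langle\varphi,x\rangle=\RE\langle Zx,Bx\rangle=-\fb[x]$. Hence the difference of the two lines is $\fa[h,x]$.
\end{proof}

\begin{theorem}\label{thm_criterion}
Let $B$ be bounded, self-adjoint, and non-critical. Then the following statements are equivalent:
\begin{itemize}
\item[(a)] $T_B$ is bounded from below.
\item[(b)] $\sigma_{\mathrm{disc}}(T_B)$ is finite.
\item[(c)] $n_+(\fb\upharpoonright\cL)<\infty$.
\end{itemize}
Moreover,
\begin{equation}\label{eq_bound}
N(T_B)\le n_+(B_{22})+n_-(B_{11}).
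\end{equation}
\end{theorem}

\begin{proof}
Let $-\kappa^2\in\rho(T_B)$. Since $\fa[h,x]\ge-\fb[x]$, we have $n_-(\fa)\le n_+(B_{22})+n_-(B_{11})$. Letting $\kappa\to0$ in Lemma~\ref{lem_form} gives \eqref{eq_bound}. Now fix $\kappa$. By Proposition~\ref{prop_basic} and Lemma~\ref{lem_form}, both (a) and (b) are equivalent to $n_-(\fa)<\infty$. It remains to compare this with (c).

The operator $A=I+\widehat WB$ is Fredholm. Let $A^+$ be its Moore--Penrose inverse and put
\[
\Theta=AA^+BA^+=(A^+)^*(B+B\widehat WB)A^+ .
\]
Then $\Theta$ is bounded and self-adjoint. The subspace $\cG_0=\{x\in(\Ker A)^\perp\,|\,Bx\in\Ran A\}$ has finite codimension, and $A$ maps it bijectively onto a subspace of finite codimension. For $x\in\cG_0$ and $y=Ax$ we have $Bx=\Theta y$. As the diagonal of $\widehat W$ vanishes, \eqref{eq_Z} gives
\[
-\fb[x]=\RE\langle Z(y-\widehat WBx),Bx\rangle=\RE\langle Zy,\Theta y\rangle=\langle y_1,\Theta_{11}y_1\rangle-\langle y_2,\Theta_{22}y_2\rangle .
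\]
Furthermore, $x\in\cL$ means $y_1=0$. Thus (c) is equivalent to $n_+(\Theta_{22})<\infty$.

Up to restrictions of finite codimension, the substitution $y=Ax$ turns $\fa$ into
\begin{equation}\label{eq_form2}
\|h\|_\kappa^2-\langle y_2,\Theta_{22}y_2\rangle+\langle y_1,\Theta_{11}y_1\rangle+\tfrac{\kappa^2}4\big\langle(\Theta y)_2,S_\kappa(\Theta y)_2\big\rangle .
\end{equation}
With the compact operator $W'=W_\kappa-W_0$, the constraint defining $\cV$ becomes
\[
(I+W'\Theta_{21})y_1=\gamma_Dh-W'\Theta_{22}y_2 .
\]
Let $Y$ be an inverse of $I+W'\Theta_{21}$ modulo finite rank operators. The set of solutions $(h,y)$ is commensurable with the graph $y_1=Y(\gamma_Dh-W'\Theta_{22}y_2)$. On this graph $y_1$ is a compact linear function of $(h,|\Theta_{22}|^{1/2}y_2)$. Since $S_\kappa$ is compact as well, the last two terms in \eqref{eq_form2} are compact forms in these variables. By Lemma~\ref{lem_compactform}, $n_-(\fa)<\infty$ if and only if $n_+(\Theta_{22})<\infty$.
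\end{proof}

\begin{corollary}\label{cor_iff}
Let $B$ be bounded and self-adjoint. Assume that $B_{12}$ and at least one of $B_{11},B_{22}$ are compact. Then $B$ is non-critical, and statements \textup{(a)} and \textup{(b)} of Theorem~\ref{thm_criterion} hold if and only if $n_+(B_{22})<\infty$. In particular, \eqref{intro_iff} is true for every compact self-adjoint $B$.
\end{corollary}

\begin{proof}
Modulo compact operators, $I+B\widehat W$ is block triangular with identities on the diagonal, so it is Fredholm. The subspace $\cL$ is given by $(I+W_0B_{21})x_1=-W_0B_{22}x_2$. It is commensurable with the graph $x_1=-YW_0B_{22}x_2$, where $Y$ inverts $I+W_0B_{21}$ modulo finite rank operators. On this graph $\langle x_1,B_{11}x_1\rangle$ is a compact form in $|B_{22}|^{1/2}x_2$, because $B_{11}$ or $|B_{22}|^{1/2}$ is compact. It remains to apply Lemma~\ref{lem_compactform} with $\mathcal H=\{0\}$ to $-\fb$.
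\end{proof}

\begin{remark}\label{rem_local}
The assumption on the diagonal blocks cannot be dropped. Let $\Sigma$ be smooth and $B=\diag(\eta,\tau)$ with $\eta,\tau\in\R$. Up to a unimodular weight, $4W_0$ is the Cauchy singular integral, which is an involution and is self-adjoint modulo compact operators \cite{KS}. Hence $16W_0^*W_0-I$ is compact, and $B$ is non-critical exactly when $\eta\tau\ne16$. On $\cL$ we have $\fb[x]=\tau\|x_2\|^2-\eta\tau^2\|W_0x_2\|^2$. So for $\eta\tau\neq16$ the operator $T_B$ is bounded from below if and only if $\tau(16-\eta\tau)\le0$. For example, $B=5I$ gives a semibounded operator and $B=-5I$ does not.
\end{remark}

\section{Number and asymptotics of the negative eigenvalues}\label{sec_count}

From now on $B$ is compact and self-adjoint, and $N_B(\kappa)$ is the number of eigenvalues of $T_B$ in $[-\kappa^2,0)$. In Section~\ref{sec_number} we reduce the computation of $N_B(\kappa)$ to the block $B_{22}$ and determine $N(T_B)$. The individual eigenvalues are studied in Section~\ref{sec_individual}, and the Weyl law is proved in Section~\ref{sec_weyl}.

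\subsection{The number of negative eigenvalues}\label{sec_number}
By Proposition~\ref{prop_basic} and Lemma~\ref{lem_index}~(i), the integer $\Xi(B,M_\kappa)$ is constant for small $\kappa>0$. We define
\[
m=m(B):=-\lim_{\kappa\to0+}\Xi(B,M_\kappa)\in\mathbb Z .
\]
The same two results give
\begin{equation}\label{eq_NB}
N_B(\kappa)=m+\Xi(B,M_\kappa),\qquad\kappa>0.
\end{equation}
Below, $\iota:L^2(\Sigma)\to\cG$ is the embedding $\iota\psi=(0,\psi)$, and
\[
c_0:=(8C_\zeta)^{-1},\qquad c_1:=\big(8+\tfrac12\|B_{12}\|^2\big)^{-1}.
\]

\begin{proposition}\label{prop_reduction}
For large $\kappa$ there are bounded self-adjoint operators $G_\kappa$ in $L^2(\Sigma)$ with
\begin{equation}\label{eq_reduction}
N_B(\kappa)=m+\Xi(\kappa B_{22},-G_\kappa)=m+\Xi(B_{22},-\kappa G_\kappa)
\end{equation}
and the following properties as $\kappa\to\infty$.
\begin{itemize}
\item[(i)] $G_\kappa-\frac\kappa4S_\kappa$ converges in norm to the compact operator
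\[
G'=\big(8+\tfrac12B_{21}B_{12}\big)^{-1}-\tfrac18,\qquad c_1-\tfrac18\le G'\le0 .
\]
\item[(ii)] $G_\kappa=\kappa\,U_\kappa^*\diag(S_\kappa,\frac14S_\kappa)U_\kappa+\mathcal O(\kappa^{-1})$ in norm, where $U_\kappa-\iota$ converges in norm to a compact operator. In particular, $\kappa G_\kappa\ge-c_2$ for some constant $c_2\geq0$.
\end{itemize}
\end{proposition}

\begin{proof}
With $V=\diag(\kappa^{1/2},\kappa^{-1/2})$ we have $B=V(E_\kappa+\kappa\,\iota B_{22}\iota^*)V$, where
\[
E_\kappa=\begin{pmatrix}\kappa^{-1}B_{11}&B_{12}\\B_{21}&0\end{pmatrix}.
\]
The operators $E_\kappa$ converge in norm to the compact off-diagonal part $E$ of $B$. By Lemmas~\ref{lem_S} and~\ref{lem_W},
\[
\widetilde M_\kappa:=VM_\kappa V=\begin{pmatrix}\kappa S_\kappa&W_\kappa\\W_\kappa^*&-\frac\kappa4S_\kappa\end{pmatrix}\longrightarrow\widetilde M:=\begin{pmatrix}\frac12&0\\0&-\frac18\end{pmatrix}
\]
strongly. Hence $E_\kappa\widetilde M_\kappa\to E\widetilde M$ in norm. The operator $\widetilde M^{-1}+tE$ is invertible for $t\in[0,1]$, since its Schur complement is $-8-\frac{t^2}2B_{21}B_{12}$. Therefore, for large $\kappa$, $I+tE_\kappa\widetilde M_\kappa$ is invertible for all $t\in[0,1]$, and $\Xi(E_\kappa,\widetilde M_\kappa)=0$. Put
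\[
U_\kappa=(I+E_\kappa\widetilde M_\kappa)^{-1}\iota,\qquad G_\kappa=-\iota^*\widetilde M_\kappa U_\kappa .
\]
Then \eqref{eq_reduction} follows from \eqref{eq_NB} and Lemma~\ref{lem_index}~(ii).

The difference $U_\kappa-\iota$ converges in norm to a compact operator. Hence so does $G_\kappa-\frac\kappa4S_\kappa=-\iota^*\widetilde M_\kappa(U_\kappa-\iota)$. The strong limit of $G_\kappa$ is
\[
-\iota^*(\widetilde M^{-1}+E)^{-1}\iota=\big(8+\tfrac12B_{21}B_{12}\big)^{-1},
\]
and that of $\frac\kappa4S_\kappa$ is $\frac18$. This proves (i).

For (ii), let $\varphi=U_\kappa\psi$ and $x=\widetilde M_\kappa\varphi$, so that $\iota\psi=\varphi+E_\kappa x$. By \eqref{eq_Z},
\begin{align*}
\langle G_\kappa\psi,\psi\rangle=\RE\langle Zx,\iota\psi\rangle&=\RE\langle Z\varphi,\widetilde M_\kappa\varphi\rangle+\RE\langle Zx,E_\kappa x\rangle\\
&=\kappa\langle\varphi_1,S_\kappa\varphi_1\rangle+\tfrac\kappa4\langle\varphi_2,S_\kappa\varphi_2\rangle+\kappa^{-1}\langle x_1,B_{11}x_1\rangle .
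\end{align*}
Since $\|x\|\le c\|\psi\|$ uniformly in $\kappa$, the claim follows.
\end{proof}

\begin{theorem}\label{thm_count}
For every compact self-adjoint $B$,
\[
N(T_B)=n_+(B_{22})+m(B)\qquad\text{and}\qquad m(B)\le n_-(B_{11}).
\]
If $\|B\|\|M_0^\circ\|<1$, then $m(B)\in\{0,1\}$.
\end{theorem}

\begin{proof}
Let $\eps>0$. By Proposition~\ref{prop_reduction}~(i) and Lemma~\ref{lem_S}~(i), $G_\kappa\le c_0+\eps$ for large $\kappa$. Thus Lemma~\ref{lem_index} gives
\begin{equation}\label{eq_upper}
N_B(\kappa)\le m+n\big(1;(c_0+\eps)\kappa B_{22}\big)\le m+n_+(B_{22}).
\end{equation}

For the lower bound let $0<\delta<(c_2+1)^{-1}$, let $P$ be the spectral projection of $|B_{22}|$ for $[\delta,+\infty)$, and put $r=c_2+1+\delta^{-1}$. The operators $A_\kappa=G_\kappa+c_2/\kappa$ are non-negative and converge strongly to $\frac18+G'\ge c_1$. Fix $s>r/c_1$. Since $P$ has finite rank, for $\kappa\ge s$ we get
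\[
\|P(\kappa A_\kappa+1)^{-1}P\|\le\|P(sA_\kappa+1)^{-1}P\|\le(sc_1+1)^{-1}+o(1).
\]
For large $\kappa$ this is less than $1/r$, which means that $\kappa A_\kappa+1\ge rP$. Equivalently,
\[
\kappa G_\kappa\ge\delta^{-1}P-(c_2+1)(I-P).
\]
If we replace $\kappa G_\kappa$ in \eqref{eq_reduction} by the right-hand side, the index does not increase, and it splits into two parts. The part on $\Ran P$ equals $n(\delta;B_{22})$. The part on $\Ker P$ vanishes because $\delta(c_2+1)<1$. Hence $N(T_B)\ge m+n(\delta;B_{22})$, and $\delta\to0$ gives the formula for $N(T_B)$.

Next, let $B'=B+\diag((B_{11})_-,-(B_{22})_+)$, where $A_\pm=\frac12(|A|\pm A)$. Then $B'_{11}\ge0\ge B'_{22}$, so \eqref{eq_bound} gives $T_{tB'}\ge0$ for $t\in[0,1]$. Therefore $\Xi(B',M_\kappa)=0$ for all $\kappa>0$. As $B+\diag((B_{11})_-,0)\ge B'$, Lemma~\ref{lem_index}~(i) yields $\Xi(B,M_\kappa)\ge-n_-(B_{11})$, that is, $m\le n_-(B_{11})$.

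Finally, if $\|B\|\|M_0^\circ\|<1$, then $\Xi(B,M_\kappa^\circ)=0$ for small $\kappa$. For $\kappa<1$ the operator $M_\kappa-M_\kappa^\circ$ is non-negative and of rank one, so $\Xi(B,M_\kappa)\in\{-1,0\}$.
\end{proof}

\begin{remark}
The bound \eqref{eq_bound} is attained for all finite values of $n_-(B_{11})$ and $n_+(B_{22})$. Let $\Pi$ be the orthogonal projection onto the span of $j$ orthonormal eigenvectors of $S_1$, and let $B_{11}=-t\Pi$ with $t$ large. Then $I+B_{11}S_1$ is invertible, and a computation with $2\times2$ matrices gives $\Xi(B_{11},S_1)=-j$. Hence $\Xi(B,M_1)=-j$ for $B=\diag(B_{11},B_{22})$ whenever $\|B_{22}\|$ is small. By \eqref{eq_NB}, $m(B)\ge j$, and so $m(B)=j$.
\end{remark}

\subsection{Asymptotics of the individual eigenvalues}\label{sec_individual}
Assume that $n_+(B_{22})=\infty$, and let $w_k$ and $\lambda_k$ be as in the introduction. By Theorem~\ref{thm_count} and Proposition~\ref{prop_basic}, $w_k\to-\infty$.

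\begin{theorem}\label{thm_asymp}
Let $B$ be compact and self-adjoint with $n_+(B_{22})=\infty$.
\begin{itemize}
\item[(i)] One has $\liminf_{k\to\infty}\lambda_k^2|w_{k+m}|\ge64C_\zeta^2$. If $\zeta\in C^1$, then this lower limit is at least $64$.
\item[(ii)] If $\zeta$ is piecewise $C^1$ and $B_{22}$ is compact from $L^2(\Sigma)$ to $H^1(\Sigma)$, then $\lim_{k\to\infty}\lambda_k^2|w_{k+m}|=64$.
\end{itemize}
\end{theorem}

\begin{proof}
For $\kappa=|w_{k+m}|^{1/2}$ we have $N_B(\kappa)\ge k+m$. For large $k$, \eqref{eq_upper} then gives $(c_0+\eps)\kappa\lambda_k\ge1$. If $\zeta\in C^1$, Lemma~\ref{lem_S}~(i) allows us to replace $c_0$ by $\frac18$ in \eqref{eq_upper}. This proves (i).

To prove (ii), fix $0<\eps<c_1/2$ and $\delta=(c_0+2)^{-1}$. Since $G'$ is compact, there is a finite rank orthogonal projection $P$, spanned by eigenvectors of $B_{22}$ (possibly including vectors from its kernel), such that $\|G'-PG'P\|<\eps$. Let $Q'_\kappa$ be the spectral projection of $|B_{22}|$ for $[\delta/\kappa,+\infty)$, and put $Q_\kappa=Q_\kappa'+P(I-Q'_\kappa)$. This is an orthogonal projection which commutes with $B_{22}$ and satisfies $Q_\kappa\ge P$.

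The self-adjoint operators $(\kappa B_{22})^{-1}Q_\kappa'$ are bounded by $1/\delta$ and tend strongly to $0$. As $DB_{22}$ is compact,
\[
\kappa^{-1}\|DQ_\kappa'\|=\|DB_{22}(\kappa B_{22})^{-1}Q'_\kappa\|\to0 .
\]
Lemma~\ref{lem_S}~(ii) and (iii) now show that $\|(\frac\kappa4S_\kappa-\frac18)Q_\kappa\|\to0$. Writing $Q_\kappa^\perp=I-Q_\kappa$, we conclude from Proposition~\ref{prop_reduction}~(i) that for large $\kappa$
\[
\big\|G_\kappa-\big(\tfrac18Q_\kappa+PG'P+Q_\kappa^\perp\tfrac\kappa4S_\kappa Q_\kappa^\perp\big)\big\|\le2\eps,
\]
and therefore
\[
c_1P+\tfrac18(Q_\kappa-P)-2\eps\le G_\kappa\le\tfrac18Q_\kappa+c_0Q_\kappa^\perp+2\eps .
\]

Both bounds commute with $B_{22}$, so the corresponding indices in \eqref{eq_reduction} split into their parts on $\Ran P$, $\Ran(Q_\kappa-P)$, and $\Ran Q_\kappa^\perp$. The last part vanishes, because there $\|\kappa B_{22}\|\le\delta$ and $\delta(c_0+2\eps)<1$. For large $\kappa$, the part on $\Ran P$ counts all positive eigenvalues of $B_{22}\upharpoonright\Ran P$, since $c_1>2\eps$. Moreover, $\Ran Q_\kappa$ contains all eigenvectors with eigenvalue at least $8/\kappa$. Hence, for large $\kappa$,
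\[
n\big(1;(\tfrac18-2\eps)\kappa B_{22}\big)\le N_B(\kappa)-m\le n\big(1;(\tfrac18+2\eps)\kappa B_{22}\big).
\]
Use the first inequality with $\kappa=((\frac18-2\eps)\lambda_k)^{-1}$ and the second with $\kappa=|w_{k+m}|^{1/2}$. This gives
\[
(\tfrac18+2\eps)^{-1}\le\lambda_k|w_{k+m}|^{1/2}\le(\tfrac18-2\eps)^{-1}
\]
for large $k$, and (ii) follows.
\end{proof}

\subsection{A Weyl law}\label{sec_weyl}
Let $J=J(\kappa)\to\infty$ as $\kappa\to\infty$. We call a family of bounded operators $A_\kappa$ \emph{negligible} if $n(\eps;|A_\kappa|)=o(J)$ for every $\eps>0$, and \emph{moderate} if
\[
\lim_{r\to\infty}\limsup_{\kappa\to\infty}J^{-1}n(r;|A_\kappa|)=0 .
\]
These notions correspond to the zero-distributed and sparsely unbounded matrix sequences in \cite{GS}. By Ky Fan's inequalities, the moderate families form a $*$-algebra in which the negligible ones form an ideal. Bounded families are moderate. A family is negligible if it converges in norm to a compact operator, or if $\|A_\kappa\|_{\HS}^2=o(J)$.

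\begin{lemma}\label{lem_perturb}
Let $C_\kappa,C_\kappa'$ be compact and self-adjoint, and let $H_\kappa$ and $H_\kappa'\ge0$ be bounded and self-adjoint. Assume that $C'_\kappa$ and $H'_\kappa$ are moderate, and that $C_\kappa-C_\kappa'$ and $H_\kappa-H'_\kappa$ are negligible. Put $A_\kappa=(H_\kappa')^{1/2}C_\kappa'(H_\kappa')^{1/2}$. Then for every $\eps\in(0,1)$
\[
n(1+\eps;A_\kappa)-o(J)\le\Xi(C_\kappa,-H_\kappa)\le n(1-\eps;A_\kappa)+o(J).
\]
\end{lemma}

\begin{proof}
We omit the index $\kappa$ and fix $\theta>0$. For a suitable $r$ and large $\kappa$, removing spectral subspaces of dimension at most $\theta J$ from $C'$ and $H'$ gives operators $C''$ and $H''\ge0$ of norm at most $r$. Fix $\delta>0$. Up to operators of rank $o(J)$, the differences $C-C'$ and $H-H'$ equal self-adjoint operators $C_\delta$ (compact) and $H_\delta$ of norm at most $\delta$. By Lemma~\ref{lem_index}~(i),
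\[
\big|\Xi(C,-H)-\Xi(C''+C_\delta,-H''-H_\delta)\big|\le2\theta J+o(J).
\]
Choose $\delta$ small, depending only on $r$ and $\eps$. By Lemma~\ref{lem_index}~(iii) with $c=\delta$ and the continuity of the square root, the second index equals $n(1;\widetilde A)$ for an operator $\widetilde A$ with
\[
\|\widetilde A-(H'')^{1/2}C''(H'')^{1/2}\|\le\eps .
\]
Finally, $(H'')^{1/2}C''(H'')^{1/2}-A$ has rank at most $3\theta J$. Since $\theta$ was arbitrary, the lemma follows.
\end{proof}

\begin{theorem}\label{thm_weyl}
Let $B$ be compact and self-adjoint, and assume that
\[
B_{22}=\langle D\rangle^{-\alpha/2}(b+R)\langle D\rangle^{-\alpha/2},
\]
where $\alpha>0$, $b\in L^\infty(\Sigma)$ is real-valued, and $R$ is compact and self-adjoint. Put $\beta=\frac18\max\{b,0\}$ and $p=\min\{\frac1\alpha,\frac2{1+\alpha}\}$. Then
\[
\lim_{\kappa\to\infty}\frac{N_B(\kappa)}{\kappa^p}=\frac1\pi
\begin{cases}
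\displaystyle\int_\Sigma\beta^{1/\alpha}\dd s,&\alpha>1,\\[3mm]
\displaystyle\int_\Sigma\Big(\frac{\sqrt{1+4\beta^2}-1}{2}\Big)^{1/2}\dd s,&\alpha=1,\\[3mm]
\displaystyle\int_\Sigma\beta^{1/(1+\alpha)}\dd s,&\alpha<1.
\end{cases}
\]
\end{theorem}

\begin{proof}
Put $J=\kappa^p$, $\mu=\max\{\kappa,J\}$, and $X=(J\langle D\rangle^{-1})^{\alpha/4}$. Then $J^\alpha=\kappa^2/\mu$ for $\kappa\geq1$, and \eqref{eq_reduction} together with Lemma~\ref{lem_index}~(ii) gives
\begin{equation}\label{eq_weyl1}
N_B(\kappa)=m+\Xi\big(X(b+R)X,-\tfrac\mu\kappa XG_\kappa X\big).
\end{equation}
Let $\Pi_r$ be the spectral projection of $|D|$ for $[0,rJ]$. Its rank is at most $crJ+1$, and $\|X(I-\Pi_r)\|\le r^{-\alpha/4}$. The explicit eigenvalues show that $X$ and $\mu S^\flat_\kappa$ are moderate.

First, we show that $\Lambda_\kappa:=\mu(S_\kappa-S_\kappa^\flat)$ is moderate and that $\Lambda_\kappa\Pi_r$ is negligible for each $r$. If $\alpha\ge1$, then $\mu=\kappa$ and $\Lambda_\kappa$ is bounded. Lemma~\ref{lem_S}~(ii), applied to the eigenfunctions of $D$, gives $\|\Lambda_\kappa\Pi_r\|_{\HS}^2=o(J)$.

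If $\alpha<1$, then $\mu=J$ and $J/\kappa\to\infty$. Fix $\theta>0$, put $\nu=\theta^3J$, and write $\Lambda_\kappa=\Lambda'+\Lambda''$ with
\[
\Lambda'=J(S_\kappa-S_\nu)-J(S^\flat_\kappa-S^\flat_\nu),\qquad\Lambda''=\theta^{-3}\nu(S_\nu-S_\nu^\flat).
\]
As before, $\Lambda''$ is bounded and $\Lambda''\Pi_r$ is negligible. Lemma~\ref{lem_S}~(iv) yields $\|(I-\Pi_\theta)\Lambda'\|^2_{\HS}\le c\theta^{-2}\nu=c\theta J$. Hence
\[
\limsup_{\kappa\to\infty}J^{-1}n(\eps;|\Lambda'|)\le c\theta(1+\eps^{-2}),\qquad\eps>0 .
\]
Since $\theta$ is arbitrary, both claims follow in this case too.

Next, we simplify \eqref{eq_weyl1}. The estimate
\[
n(2\eps;|\Lambda_\kappa X|)\le n(\eps;|\Lambda_\kappa\Pi_rX|)+n(\eps r^{\alpha/4};|\Lambda_\kappa|)
\]
with large $r$ shows that $\Lambda_\kappa X$ is negligible. Moreover, $\mu S_\kappa$ is moderate and $\mu/\kappa^2\to0$. So Proposition~\ref{prop_reduction}~(ii) implies that $\frac\mu\kappa G_\kappa-\frac\mu4S_\kappa$ is negligible. The family $XRX$ is negligible as well. Thus Lemma~\ref{lem_perturb} applies to \eqref{eq_weyl1} with $C'_\kappa=XbX$ and $H'_\kappa=\frac\mu4XS_\kappa^\flat X$. It leads to
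\[
A_\kappa=g_\kappa(D/J)\,b\,g_\kappa(D/J),\qquad g_\kappa(\xi)^2=\frac{\mu\,(\xi^2+J^{-2})^{-\alpha/2}}{8\sqrt{J^2\xi^2+\kappa^2}} .
\]
For each $\theta>0$, the positive functions $g_\kappa$ converge uniformly on $\{|\xi|\ge\theta\}$ to $g$, where $8g(\xi)^2$ equals
\[
|\xi|^{-\alpha}\quad(\alpha>1),\qquad|\xi|^{-1}(1+\xi^2)^{-1/2}\quad(\alpha=1),\qquad|\xi|^{-1-\alpha}\quad(\alpha<1).
\]

It remains to apply a version of Szeg\H o's limit theorem, whose short proof we include. Let $f\in C_c(\R)$ be real-valued and write $f_J=f(D/J)$. Then $\|[f_J,b]\|_{\HS}^2=o(J)$. This is clear for trigonometric polynomials, and it extends to our $b$ because $\|f_Jb\|_{\HS}^2\le cJ\|b\|_{L^2}^2$. Since $\|f_J\|_{\HS}^2=\mathcal O(J)$, commuting the factors gives, for every integer $k\ge1$,
\[
J^{-1}\tr(f_Jbf_J)^k=J^{-1}\tr(f_J^{2k}b^k)+o(1)\longrightarrow\frac1{2\pi}\int_\Sigma\int_\R\big(f(\xi)^2b(s)\big)^k\dd\xi\dd s .
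\]
By polynomial approximation, for $t>0$ all limit points of $2\pi J^{-1}n(t;f_Jbf_J)$ lie between the measures of the sets $\{f^2b>t\}$ and $\{f^2b\ge t\}$ in $\Sigma\times\R$. Uniform approximation extends this to continuous $f$ vanishing at infinity.

Take $f=\min\{g,g(\theta)\}$. Then $A_\kappa-f_Jbf_J$ is the sum of an operator of rank at most $c\theta J+c$ and an operator of norm $o(1)$. As $g$ is strictly decreasing in $|\xi|$, the sets $\{g^2b=t\}$ have measure zero. Letting $\theta\to0$, we obtain
\[
\lim_{\kappa\to\infty}J^{-1}n(t;A_\kappa)=\frac1{2\pi}\big|\{(s,\xi)\,|\,g(\xi)^2b(s)>t\}\big|,\qquad t>0 .
\]
The right-hand side is continuous in $t$. Hence $J^{-1}N_B(\kappa)$ converges to its value at $t=1$. Solving $g(\xi)^2b(s)=1$ for $|\xi|$ gives the three formulas.
\end{proof}

\begin{remark}
The assumption on $B_{22}$ in Theorem~\ref{thm_asymp}~(ii) is sharp in the following sense. For a constant $b>0$, the operator $B_{22}=b\langle D\rangle^{-1}$ is bounded, but not compact, from $L^2(\Sigma)$ to $H^1(\Sigma)$. Here $\lambda_k\sim bL/(\pi k)$, and Theorem~\ref{thm_weyl} gives
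\[
\lim_{k\to\infty}\lambda_k^2|w_{k+m}|=32\big(1+\sqrt{1+b^2/16}\,\big)>64 .
\]
For $B_{22}=b\langle D\rangle^{-\alpha}$ with $0<\alpha<1$ the limit is $+\infty$. So for general compact $B$ there is no upper bound complementing Theorem~\ref{thm_asymp}~(i).
\end{remark}

\end{document}
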